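\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\tran}{\mathsf{T}}

\title{Reversibility and 3-commutativity of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An operator algebra is \emph{reversible} if it remains an operator algebra, with the same matrix norms, when its product is reversed. Blecher proved that such algebras are 3-commutative: the factors in a product of length at least three may be permuted freely. We prove the converse up to isomorphism, with the best constant. An operator algebra is 3-commutative if and only if it has an isomorphism $\pi$ onto a reversible (even symmetric) operator algebra with $\frac12\|a\|\le\|\pi(a)\|\le\|a\|$, and $\frac12$ cannot be increased. Alternatively one may have $\|\pi(a)\|=3\|a\|$ for all $a$. We also extend Blecher's theorem by showing that every completely isometric Jordan isomorphism between operator algebras preserves all products of length at least three. Finally, we characterize the reversible algebras up to complete isomorphism, and classify the noncommutative reversible algebras of $4\times4$ matrices.
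\end{abstract}

\maketitle

\section{Introduction}

If $A$ is an algebra of operators on a Hilbert space, then transposition represents the reversed product of $A$ without changing the norm. It does however change the norms on $M_n(A)$. Following Blecher \cite{B}, $A$ is called \emph{reversible} if the reversed product can be represented on a Hilbert space with all the matrix norms intact. It is called \emph{symmetric} if $\|[a_{ij}]\|=\|[a_{ji}]\|$ for all matrices over $A$, in which case transposition itself shows that $A$ is reversible. A unital reversible algebra is commutative \cite{BComm}. It was shown in \cite{B} that this fails in the absence of an identity, but that every reversible algebra is \emph{3-commutative}: for $n\ge3$ a product $a_1\cdots a_n$ does not depend on the order of its factors \cite[Theorem 4.2]{B}. That paper also observes that the strictly upper triangular $3\times3$ matrices are 3-commutative but not reversible. This leaves open how much more than 3-commutativity is implied by reversibility.

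Our main result is that, algebraically and topologically, nothing more is implied. Every 3-commutative operator algebra $A$ has a contractive isomorphism onto a symmetric operator algebra whose inverse has norm at most $2$, and the number $2$ is best possible. In particular the isomorphism cannot always be isometric. However it can always be taken to be exactly $3$ times an isometry, so that the shape of the unit ball of $A$ is no obstruction either. The closest earlier result that we know is the commutative case, where $A$ is isometrically isomorphic to an algebra of symmetric matrices; this is due to Blecher and Wang \cite{BW} (see \cite[Corollary 3.4]{B}). Our method is different. We use a regular representation which exists precisely because of 3-commutativity, and put suitable inner products on it.

We also strengthen the direct implication. If $A$ is reversible then the identity map from $A$ to the reversed algebra is a completely isometric Jordan isomorphism. We prove that \emph{every} such isomorphism between operator algebras preserves products of three or more elements. The 3-commutativity theorem follows, under a strictly weaker hypothesis.

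The paper is arranged as follows. Section \ref{prel} fixes notation and recalls the Kaneda--Paulsen theorem. Section \ref{jor} treats Jordan isomorphisms. In Section \ref{reg} we construct the regular representation and prove the main theorem. Section \ref{ex} contains examples which limit the constants, and a noncommutative reversible algebra without anticommuting pairs, which was asked for in \cite{B}. In Section \ref{cb} we determine which operator algebras are completely isomorphic to reversible ones. In Section \ref{four} we list all noncommutative reversible subalgebras of $M_4$. It was conjectured in \cite{B} that there is just one up to unitary equivalence; in fact they form a family with two real parameters.

\section{Preliminaries}\label{prel}

Scalars are complex, and our general reference is \cite{BLM}. Operator algebras are norm closed, and need not have any kind of identity. An \emph{isomorphism} of algebras is a bijective homomorphism. We write $[a,b]=ab-ba$, and $A^n$ for the span of the products of $n$ elements of $A$. If $A$ is 3-commutative then
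\begin{equation}\label{three}
[a,b]\,c=c\,[a,b]=0,\qquad [ab,c]=0,\qquad a,b,c\in A .
\end{equation}

An \emph{operator algebra product} on an operator space $X$ is a product for which $X$ is completely isometrically isomorphic to a subalgebra of some $B(H)$. We regard the injective envelope $I(X)$ as a TRO, that is, as a closed space $Z$ of Hilbert space operators with $ZZ^*Z\subseteq Z$. The following is due to Kaneda and Paulsen \cite{KP} (see also \cite[Theorem 2.1]{B}).

\begin{theorem}\label{KP}
The operator algebra products on an operator space $X$ are exactly the maps $(x,y)\mapsto xz^*y$, where $z\in I(X)$ satisfies $\|z\|\le1$ and $Xz^*X\subseteq X$.
\end{theorem}

By a \emph{reversible representation} of an algebra $A$ we mean a linear map $U:A\to B(K,L)$, where $K$ and $L$ are Hilbert spaces, for which there exist contractions $v,w\in B(L,K)$ with
\begin{equation}\label{rr}
U(a)\,v\,U(b)=U(ab),\qquad U(a)\,w\,U(b)=U(ba),\qquad a,b\in A .
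\end{equation}
The direct sum of a uniformly bounded family of these is again one. The next lemma collects known facts; cf.\ \cite[Remark 2 on p.~194]{BRS} and \cite[Corollary 3.2 and Lemma 4.1]{B}.

\begin{lemma}\label{rep}
Let $U:A\to B(K,L)$ be a one-to-one reversible representation with closed range.
\begin{itemize}
\item[(1)] With the matrix norms $\|[U(a_{ij})]\|$, $A$ is a reversible operator algebra.
\item[(2)] There is an isomorphism $\pi$ of $A$ onto a symmetric operator algebra with $\|\pi(a)\|=\|U(a)\|$ for all $a$. It acts on a finite dimensional space if $K$ and $L$ are finite dimensional.
\end{itemize}
Conversely, every reversible operator algebra has a completely isometric reversible representation $U$ such that each $U(a)$ attains its norm.
\end{lemma}

\begin{proof}
Let $\iota:L\to L\oplus K$ be the inclusion. The row $W=[\,v\ \ (1-vv^*)^{1/2}\,]$ is a coisometry from $L\oplus K$ to $K$ with $W\iota=v$. Hence $\pi_v(a)=\iota\,U(a)W$ defines a homomorphism inducing the same matrix norms as $U$. In the same way $w$ yields an antihomomorphism $\pi_w$. This proves (1). For (2) take $\pi(a)=\pi_v(a)\oplus\pi_w(a)^\tran$. This is a homomorphism, and
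\[
\|[\pi(a_{ij})]\|=\max\{\|[U(a_{ij})]\|,\ \|[U(a_{ji})]\|\}.
\]
For the converse apply Theorem \ref{KP} to the product and to its reverse, and then pass to the universal representation of a $C^*$-algebra containing the TRO $I(A)$.
\end{proof}

A \emph{Hilbert seminorm} is a seminorm satisfying the parallelogram law. The square root of a finite sum of squares of Hilbert seminorms is a Hilbert seminorm. So is the distance, measured in a Hilbert seminorm, to a linear subspace.

\section{Jordan isomorphisms}\label{jor}

A \emph{Jordan isomorphism} is a linear bijection $\theta$ with $\theta(a^2)=\theta(a)^2$ for all $a$. As in the proof of \cite[Theorem 4.2]{B}, what we need from the injective envelope is that two operator algebra products on one operator space associate with each other.

\begin{theorem}\label{jordan}
Let $\theta:A\to B$ be a completely isometric Jordan isomorphism between operator algebras. Then
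\[
\theta(a_1\cdots a_n)=\theta(a_1)\cdots\theta(a_n),\qquad n\ge3,\quad a_1,\dots,a_n\in A .
\]
\end{theorem}

\begin{proof}
Put $x\bullet y=\theta^{-1}(\theta(x)\theta(y))$ and $x*y=x\bullet y-xy$. By Theorem \ref{KP} each of the three products on $A$ has the form $xz^*y$ for some $z\in I(A)$. So brackets may be moved freely in expressions involving several of them. By hypothesis $x*x=0$, whence $x*y=-y*x$. It follows that
\[
x*y*u=-u*x*y=x*u*y=-x*y*u ,
\]
so that $x*y*u=0$.

The trilinear map $f(x,y,u)=(xy)*u=x(y*u)$ is antisymmetric in its last two variables. Also
\[
(x*y)u=x*(yu)=-(yu)*x=-f(y,u,x),
\]
which shows that $f$ is antisymmetric in its first and third variables. Thus $f$ is alternating, and the last display becomes $(x*y)u=-f(x,y,u)$. Therefore
\[
x\bullet y\bullet u=xyu+(xy)*u+(x*y)u+x*y*u=xyu .
\]
This is the case $n=3$. Next, for $a\in A$,
\[
(xyu)*a=f(x,yu,a)=-f(yu,x,a)=-(yux)*a .
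\]
Using this three times gives $(xyu)*a=0$. Hence $b\bullet a=ba$ for $b\in A^3$, and the general case follows by induction.
\end{proof}

\begin{corollary}\label{jc}
Let $A$ be an operator algebra on which $x\circ y=\frac12(xy+yx)$ is an operator algebra product. Then $A$ is 3-commutative. The hypothesis holds whenever $A$ is reversible.
\end{corollary}

\begin{proof}
Apply Theorem \ref{jordan} to the identity map from $A$ onto the commutative operator algebra $(A,\circ)$. The last assertion holds because, by Theorem \ref{KP}, the operator algebra products on $A$ form a convex set.
\end{proof}

{\bf Remark.} Theorem \ref{jordan} fails for $n=2$, since there are noncommutative reversible algebras. The hypothesis of Corollary \ref{jc} is strictly weaker than reversibility; see the remark after Theorem \ref{m4}.

\section{A regular representation, and the converse}\label{reg}

For an algebra $A$ let $E=\bC\oplus A\oplus A$, and write
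\[
a\cdot\zeta=\lambda a+ax+ya,\qquad a\in A,\quad \zeta=(\lambda,x,y)\in E .
\]
The following variant of the GNS construction reduces our problem to finding two seminorms.

\begin{lemma}\label{gns}
Let $A$ be a 3-commutative normed algebra and let $t>0$. Suppose that $p$ and $q$ are Hilbert seminorms on $A$ and $E$ respectively, such that
\begin{itemize}
\item[(a)] $p(a\cdot\zeta)\le q(\zeta)$ whenever $\|a\|\le1$ and $\zeta\in E$;
\item[(b)] $q(0,x,0)\le t\,p(x)$ and $q(0,0,x)\le t\,p(x)$ for $x\in A$.
\end{itemize}
Then $A$ has a reversible representation $U$ with
\[
\|U(a)\|\le t\|a\|,\qquad t\,p(a)\le q(1,0,0)\,\|U(a)\|,\qquad a\in A .
\]
\end{lemma}

\begin{proof}
Let $K$ and $L$ be the Hausdorff completions of $(E,q)$ and $(A,p)$. By (a), the formula $U(a)\zeta=t\,a\cdot\zeta$ defines an operator $K\to L$ of norm at most $t\|a\|$. By (b), the formulae $vx=t^{-1}(0,x,0)$ and $wx=t^{-1}(0,0,x)$ define contractions $L\to K$. For $\zeta=(\lambda,x,y)$, 3-commutativity gives
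\begin{align*}
U(a)vU(b)\zeta&=t\,(\lambda ab+abx+ayb)=t\,(\lambda ab+abx+yab)=U(ab)\zeta,\\
U(a)wU(b)\zeta&=t\,(\lambda ba+bxa+yba)=t\,(\lambda ba+bax+yba)=U(ba)\zeta .
\end{align*}
Finally $U(a)(1,0,0)=ta$, which gives the lower bound.
\end{proof}

\begin{theorem}\label{main}
For an operator algebra $A$ the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is 3-commutative.
\item[(ii)] $A$ is isomorphic as an algebra to a reversible operator algebra.
\item[(iii)] There is an isomorphism $\pi$ of $A$ onto a symmetric operator algebra with
\[
\tfrac12\|a\|\le\|\pi(a)\|\le\|a\|,\qquad a\in A .
\]
\item[(iv)] There is an isomorphism $\pi$ of $A$ onto a symmetric operator algebra with $\|\pi(a)\|=3\|a\|$ for all $a\in A$.
\end{itemize}
If $A^3=(0)$ then {\rm(iv)} holds with $2$ in place of $3$. This constant $2$, and the constant $\frac12$ in {\rm(iii)}, are best possible.
\end{theorem}

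\begin{proof}
Each of (iii) and (iv) implies (ii), and (ii) implies (i) by \cite[Theorem 4.2]{B} or Corollary \ref{jc}. Optimality of the constants is proved in Proposition \ref{T3}. Suppose then that $A\subseteq B(H)$ is 3-commutative. We first set up notation common to the three constructions.

Let $N=\{n\in A:nA=An=(0)\}$. By \eqref{three}, $N$ contains all commutators. Let $P$ and $Q$ be the projections onto $(NH)^\perp$ and $(N^*H)^\perp$. Since $N^2=(0)$ we have $NH\perp N^*H$, so that $PQ=QP$. Also $a=aP=Qa$ for $a\in A$, while $Pn=Qn^*=0$ for $n\in N$. Fix unit vectors $\xi,\eta\in H$, and for $z\in B(H)$ put
\[
\psi(z)=\langle z\xi,\eta\rangle,\qquad c(z)=\|Pz\xi\|,\qquad r(z)=\|Qz^*\eta\| .
\]
Then $c$ and $r$ are Hilbert seminorms dominated by the operator norm. For $a,b\in A$, $z\in B(H)$ and $n\in N$ we have
\begin{gather}
|\psi(az)|\le\|az\xi\|\le\|a\|\,c(z),\qquad |\psi(za)|\le\|(za)^*\eta\|\le\|a\|\,r(z),\label{up}\\
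c(b)\le\|(b+n)\xi\|,\qquad r(b)\le\|(b+n)^*\eta\|,\label{low}\\
|\psi(ab)|=|\langle Pb\xi,Qa^*\eta\rangle|\le r(a)\,c(b).\label{pair}
\end{gather}
When checking condition (a) of Lemma \ref{gns} we shall always take $\|a\|\le1$ and write
\[
\zeta=(\lambda,x,y),\qquad b=a\cdot\zeta,\qquad z=\lambda I+x+y .
\]
The elements $m_0=[a,y]$ and $n_0=[x,a]$ of $N$ then satisfy
\begin{equation}\label{mn}
b+m_0=az,\qquad b+n_0=za,\qquad m_0+n_0=-[a,x-y].
\end{equation}

(i) $\Rightarrow$ (iii)\ Define Hilbert seminorms $s$ on $B(H)$ and $k$ on $A$ by
\[
s^2=\tfrac12(c^2+r^2),\qquad k(x)=\inf\{s(x+u):u\in A^2\}.
\]
By \eqref{pair} and the Cauchy--Schwarz inequality, $|\psi([a,d])|\le2s(a)s(d)$ for $a,d\in A$. Since $A^2$ is central this improves to
\begin{equation}\label{kk}
|\psi([a,d])|\le2k(a)k(d)\le 2\|a\|\,k(d).
\end{equation}
Now define Hilbert seminorms on $A$ and $E$ by
\begin{align*}
p(b)^2&=k(b)^2+\inf_{m,n\in N}\Big\{\tfrac12\|(b+m)\xi\|^2+\tfrac12\|(b+n)^*\eta\|^2+\tfrac14|\psi(m+n)|^2\Big\},\\
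q(\zeta)^2&=|\lambda|^2+s(z)^2+k(x-y)^2 .
\end{align*}
If $b=a\cdot\zeta$ then $k(b)=|\lambda|k(a)\le|\lambda|$. Taking $m=m_0$ and $n=n_0$, we see from \eqref{up}, \eqref{mn} and \eqref{kk} that the infimum is at most $s(z)^2+k(x-y)^2$. So (a) holds. By \eqref{low},
\[
q(0,x,0)^2=q(0,0,x)^2=s(x)^2+k(x)^2\le p(x)^2 ,
\]
so (b) holds with $t=1$. Clearly $q(1,0,0)\le\sqrt2$. For any $b\in A$ and $m,n\in N$ we have
\[
\psi(b)=\tfrac12\psi(b+m)+\tfrac12\psi(b+n)-\tfrac12\psi(m+n),
\]
and the Cauchy--Schwarz inequality yields $|\psi(b)|\le\sqrt2\,p(b)$. Lemma \ref{gns} thus provides a reversible representation $U_{\xi,\eta}$ with
\begin{equation}\label{half}
\tfrac12|\langle a\xi,\eta\rangle|\le\|U_{\xi,\eta}(a)\|\le\|a\|,\qquad a\in A .
\end{equation}
Take the direct sum over all $\xi,\eta$ and apply Lemma \ref{rep}\,(2).

(i) $\Rightarrow$ (iv)\ Write $z_1=\frac\lambda2I+2x-y$ and $z_2=\frac\lambda2I+2y-x$, and this time put
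\begin{align*}
3p(b)^2&=\inf_{m,n\in N}\big\{\|(b+m)\xi\|^2+\|(b+n)^*\eta\|^2+|\psi(b-m-n)|^2\big\},\\
3q(\zeta)^2&=c(z)^2+r(z)^2+2c(z_1)^2+2r(z_2)^2 .
\end{align*}
If $b=a\cdot\zeta$ then $b-m_0-n_0=az_1+z_2a$, so that
\[
|\psi(b-m_0-n_0)|^2\le(c(z_1)+r(z_2))^2\le2c(z_1)^2+2r(z_2)^2 .
\]
Together with \eqref{up} and \eqref{mn} this gives (a). By \eqref{low},
\[
q(0,x,0)^2=3c(x)^2+r(x)^2\le 3\,(c(x)^2+r(x)^2)\le9p(x)^2,
\]
and likewise for $q(0,0,x)$. So (b) holds with $t=3$. Moreover $q(1,0,0)\le1$. Since any $b\in A$ is the average of $b+m$, $b+n$ and $b-m-n$, we have $|\psi(b)|\le p(b)$. Lemma \ref{gns} gives a reversible representation with
\[
3|\langle a\xi,\eta\rangle|\le\|U(a)\|\le3\|a\| ,
\]
and we finish by taking a direct sum as before.

Finally suppose that $A^3=(0)$, so that $A^2\subseteq N$. Put
\begin{align*}
2p(b)^2&=\inf_{m\in N}\big\{\|(b+m)\xi\|^2+\|(b-m)^*\eta\|^2\big\},\\
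2q(\zeta)^2&=c(\lambda I+2x)^2+r(\lambda I+2y)^2 .
\end{align*}
If $b=a\cdot\zeta$ and $m=ax-ya$, then $b+m=a(\lambda I+2x)$ and $b-m=(\lambda I+2y)a$. So (a) follows from \eqref{up}. By \eqref{low} we have $q(0,x,0)^2=2c(x)^2\le4p(x)^2$, and likewise for $q(0,0,x)$, so (b) holds with $t=2$. Again $q(1,0,0)\le1$ and $|\psi|\le p$, and we conclude in the same way.
\end{proof}

\begin{corollary}\label{fd}
A finite dimensional complex algebra is isomorphic to a symmetric subalgebra of some $M_n$ if and only if it is 3-commutative.
\end{corollary}

\begin{proof}
Necessity follows from the theorem. Conversely, realize a 3-commutative algebra as a subalgebra of $M_d$ by letting it act on its unitization. Sum the representations in \eqref{half} with $\xi,\eta$ running through a basis of unit vectors of $\bC^d$. The sum is one-to-one and acts between finite dimensional spaces, so Lemma \ref{rep}\,(2) applies.
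\end{proof}

{\bf Remark.} Condition (iv) says that the Banach space $A$, with its given norm and with the product $\frac13ab$, can be given matrix norms making it a symmetric operator algebra.

\section{Counterexamples}\label{ex}

Let $T_3$ be the algebra of strictly upper triangular $3\times3$ matrices. It is 3-commutative, since $T_3^3=(0)$. The next result is a quantitative form of the observation in \cite{B} that $T_3$ is not reversible. It shows that no other choice of matrix norms over the given norm helps.

\begin{proposition}\label{T3}
Every homomorphism $\pi$ from $T_3$ into a reversible operator algebra satisfies $\|\pi(e_{13})\|\le\frac12\|\pi\|^2$. Hence the constant $\frac12$ in Theorem {\rm\ref{main}\,(iii)} cannot be increased, and if $\pi$ is $t$ times an isometry, with $t>0$, then $t\ge2$.
\end{proposition}

\begin{proof}
Compose $\pi$ with an isometric reversible representation, and call the result $U$. Let $S=U(e_{12})$ and $T=U(e_{23})$. By \eqref{rr}, $U(e_{13})=SvT=TwS$. Let $\xi,\eta$ be unit vectors. Since $\|e_{12}\pm e_{23}\|=1$, the parallelogram law shows that $\|S\xi\|^2+\|T\xi\|^2$ and $\|S^*\eta\|^2+\|T^*\eta\|^2$ are at most $\|\pi\|^2$. Thus
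\[
2|\langle U(e_{13})\xi,\eta\rangle|\le\|T\xi\|\,\|S^*\eta\|+\|S\xi\|\,\|T^*\eta\|\le\|\pi\|^2 .
\]
The remaining assertions are immediate.
\end{proof}

In view of this and of the case $A^3=(0)$, it is tempting to expect that $2$ can always replace $3$ in Theorem \ref{main}\,(iv). This is false.

\begin{proposition}\label{not2}
Let $t>0$, and suppose that every 3-commutative subalgebra of $M_4$ has a homomorphism $\pi$ into a reversible operator algebra with $\|\pi(x)\|=t\|x\|$ for all $x$. Then $t\ge\sqrt{2+\sqrt5}>2$.
\end{proposition}

\begin{proof}
Fix $\alpha,\beta,\epsilon>0$ with $\alpha^2+\beta^2=1$, and set
\[
a=\epsilon\alpha\,e_{12}+e_{23}+\epsilon\beta\,e_{34},\qquad j=e_{14},\qquad A={\rm Span}\{a,e_{13},e_{24},j\}.
\]
This is an algebra. It is 3-commutative, since $xyu=\epsilon^2\alpha\beta\,x_{23}y_{23}u_{23}\,j$ for $x,y,u\in A$. Apply the hypothesis and Lemma \ref{rep}, and divide by $t$. We obtain a linear isometry $U$ on $A$ satisfying \eqref{rr} with $\|v\|,\|w\|\le t$, and unit vectors $\xi,\eta$ with $U(j)\xi=\eta$, and hence $U(j)^*\eta=\xi$. The only norm one functional on $M_4$ which is $1$ at $j$ is $x\mapsto x_{14}$. So by the Hahn--Banach theorem $\langle U(x)\xi,\eta\rangle=x_{14}$ for $x\in A$. In particular $g=U(a)\xi$ is orthogonal to $\eta$, and $h=U(a)^*\eta$ is orthogonal to $\xi$.

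Claim: the number $\sigma=\|g\|^2+\|h\|^2$ is at most $\epsilon^2$. Indeed for $|\delta|\le1$ the matrix $j+\delta a$ is, after permuting rows and columns and discarding zero ones, the direct sum of $\delta$ and a $2\times2$ matrix of Hilbert--Schmidt norm $(1+\epsilon^2|\delta|^2)^{1/2}$. Hence
\[
\big\langle U(j+\delta a)(\xi+\bar\delta h),\,\eta+\delta g\big\rangle=1+|\delta|^2\sigma+\bar\delta^{\,2}\langle U(j)h,g\rangle+O(|\delta|^3)
\]
has modulus at most $(1+\frac12\epsilon^2|\delta|^2)(1+\frac12\sigma|\delta|^2)$. Letting $\delta\to0$ along a ray on which the third term is nonnegative proves the claim.

Put $\xi'=\epsilon^{-1}wg$ and $\eta'=\epsilon^{-1}v^*h$, so that $\|\xi'\|^2+\|\eta'\|^2\le t^2$. By \eqref{rr},
\[
U(x)\xi'=\epsilon^{-1}U(ax)\xi,\qquad U(x)^*\eta'=\epsilon^{-1}U(ax)^*\eta,\qquad x\in A .
\]
Taking $x=j$ shows that $\xi'\perp\xi$ and $\eta'\perp\eta$. Since $(ax)_{14}=\epsilon\alpha x_{24}$ and $(a^2x)_{14}=\epsilon^2\alpha\beta x_{23}$, we get for $\theta>0$ that
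\[
|x_{14}+2\theta\alpha x_{24}+\theta^2\alpha\beta x_{23}|=|\langle U(x)(\xi+\theta\xi'),\eta+\theta\eta'\rangle|\le(1+\tfrac12t^2\theta^2)\|x\| .
\]
The matrix $x=(j+a)\cos\varphi+(e_{24}-e_{13})\sin\varphi$ has norm at most $1+\epsilon$. Maximizing over $\varphi$ we obtain
\[
(1+\theta^2\alpha\beta)^2+4\theta^2\alpha^2\le(1+\epsilon)^2(1+\tfrac12t^2\theta^2)^2 .
\]
Let $\epsilon\to0$, and then compare the terms in $\theta^2$ as $\theta\to0$. This gives $t^2\ge4\alpha^2+2\alpha\beta$, and the maximum of the right side is $2+\sqrt5$.
\end{proof}

\begin{example}
In \cite[Example 5.5]{B} Blecher asks for a noncommutative reversible operator algebra containing no pair $a,b$ with $ab=-ba\ne0$. Let $V=\bC^2$, and give $A=V\oplus(V\otimes V)$ the product $(x,m)(y,n)=(0,x\otimes y)$. Then $A$ is noncommutative and $A^3=(0)$. By Corollary \ref{fd} it is isomorphic to a symmetric matrix algebra. If $x\otimes y=-y\otimes x\ne0$ then $x$ and $y$ are proportional, so that $x\otimes y=y\otimes x$, which is absurd. So $A$ has no such pair.
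\end{example}

\section{Complete isomorphisms}\label{cb}

The isomorphisms in Theorem \ref{main} pay no attention to the original matrix norms of $A$. To keep these up to equivalence, exactly one more condition is needed. A bilinear map $u:X\times Y\to B(H)$ is \emph{completely bounded} if there is a constant $\kappa$ with
\[
\Big\|\Big[\sum_k u(x_{ik},y_{kj})\Big]\Big\|\le\kappa\,\|[x_{ij}]\|\,\|[y_{ij}]\|
\]
for matrices of all sizes. By the theorem of Christensen--Sinclair and Paulsen--Smith \cite{CS,PS} (see \cite[Theorem 1.5.7]{BLM}), such a map has the form $u(x,y)=R(x)C(y)$ for a Hilbert space $K$ and completely bounded linear maps $R:X\to B(K,H)$ and $C:Y\to B(H,K)$.

\begin{theorem}\label{cbthm}
For an operator algebra $A$ the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is 3-commutative and the bilinear map $(a,b)\mapsto ba$ is completely bounded.
\item[(ii)] There is an isomorphism $\pi$ of $A$ onto a reversible operator algebra with $\pi$ and $\pi^{-1}$ completely bounded.
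\item[(iii)] For each $\epsilon>0$ there is such an isomorphism with $\|\pi\|_{\rm cb}\|\pi^{-1}\|_{\rm cb}\le1+\epsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). Also (ii) implies (i), by Corollary \ref{jc} and because operator algebra products are completely bounded.

(i) $\Rightarrow$ (iii)\ Let $A\subseteq B(H)$, and factor $[a,b]=R(a)C(b)$ as above. First replace $K$ by the closed span of $C(A)H$, and then compress to the orthocomplement in this space of the common kernel of the $R(a)$. We may thus assume that $C(A)H$ is total in $K$ and that $\bigcap_a\ker R(a)=(0)$. Then
\[
C(ab)=0,\quad C(a)b=0,\quad R(ab)=0,\quad aR(b)=0,\quad C(a)R(b)=0
\]
for $a,b\in A$. To see this, multiply the first two expressions on the left by $R(x)$, the next two on the right by $C(y)$, and the last on both sides. The results are $[x,ab]$, $[x,a]b$, $[ab,y]$, $a[b,y]$ and $[x,a][b,y]$, and these vanish by \eqref{three}. For $t\ge1$ define operators on $H\oplus K$ by
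\[
U(a)=\begin{bmatrix}t^2a&tR(a)\\ tC(a)&0\end{bmatrix},\qquad
v=\begin{bmatrix}t^{-2}I&0\\0&0\end{bmatrix},\qquad
w=\begin{bmatrix}t^{-2}I&0\\0&-I\end{bmatrix}.
\]
The five identities give $U(a)vU(b)=t^2ab\oplus0=U(ab)$, and
\[
U(a)wU(b)=t^2(ab-[a,b])\oplus0=U(ba).
\]
So $U$ is a reversible representation. If $M=\max\{\|R\|_{\rm cb},\|C\|_{\rm cb}\}$ then
\[
t^2\|[a_{ij}]\|\le\|[U(a_{ij})]\|\le(t^2+tM)\|[a_{ij}]\| .
\]
Now take $t$ large and apply Lemma \ref{rep}\,(1).
\end{proof}

{\bf Remarks.} 1)\ The second condition in (i) is not automatic. On $\ell^2(\{0,1,2,\dots,\infty\})$ let $A$ be the closed span of $e_{0\infty}$ and the $e_{0i},e_{i\infty}$ for $1\le i<\infty$. Then $A^3=(0)$. The row with entries $e_{1\infty},\dots,e_{n\infty}$ and the column with entries $e_{01},\dots,e_{0n}$ have norm one, but their product for the reversed multiplication is $ne_{0\infty}$.

\medskip

2)\ One cannot take $\epsilon=0$ in (iii). The algebra $T_3$ satisfies (i), and $I(T_3)$ is the upper right $2\times2$ corner of $M_3$ (see \cite[Section 2]{B}). If $\pi$ were a multiple of a complete isometry, Theorem \ref{KP} would give $w\in M_3$ with $e_{23}w^*e_{12}=e_{13}$. This is impossible.

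\section{Reversible algebras of \texorpdfstring{$4\times4$}{4 x 4} matrices}\label{four}

For nonzero scalars $\rho,\omega$ let
\[
A_{\rho,\omega}={\rm Span}\{e_{12}+\rho\,e_{34},\ \ e_{13}+\rho\omega\,e_{24},\ \ e_{14}\}\subseteq M_4 .
\]
The algebra of \cite[Example 5.2]{B}, conjectured there to be the only noncommutative reversible subalgebra of $M_4$, is unitarily equivalent to $A_{1,-1}$. The algebras $A_{1,\omega}$ with $|\omega|=1$ already occur as the scalar case of \cite[Example 5.5]{B}. The main point of the next result is that the list is complete. The last step of its proof is the $2\times2$ case of a canonical form for unitary congruence \cite{HS}.

\begin{theorem}\label{m4}
A subalgebra of $M_4$ is reversible and noncommutative if and only if it is unitarily equivalent to $A_{\rho,\omega}$ for some $\rho>0$ and some $\omega\ne1$ with $|\omega|=1$. The number $\rho$ and the set $\{\omega,\bar\omega\}$ form a complete set of unitary invariants.
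\end{theorem}

\begin{proof}
In $A_{\rho,\omega}$ one checks on the basis that
\begin{equation}\label{diag}
yx=x\,{\rm diag}(0,\omega^{-1},\omega,0)\,y .
\end{equation}
So this algebra is reversible if $|\omega|=1$, by Lemma \ref{rep}\,(1). It is noncommutative if $\omega\ne1$.

Conversely let $A\subseteq M_4$ be reversible and noncommutative, and let $J$ be the span of its commutators. By \eqref{three}, $JA=AJ=(0)$. So $H_1=J\bC^4$ and $H_3=J^*\bC^4$ are nonzero orthogonal subspaces, with $AH_1=A^*H_3=(0)$. Let $P$ be the projection onto $H_2=(H_1\oplus H_3)^\perp$. Then $xy=xPy$ for $x,y\in A$, so that $H_2\ne(0)$. Hence $\dim H_2\le2$, and at least one of $H_1,H_3$ has dimension one. Some commutator therefore has the form $j=\eta\xi^*$ for unit vectors $\eta\in H_1$, $\xi\in H_3$. Whichever of the two spaces has dimension one, we have $H_1=J\xi$ and $H_3=J^*\eta$. The bilinear form $\beta(x,y)=\langle xy\xi,\eta\rangle$ is not symmetric, and
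\[
\beta(x,y)=r(x)c(y),\qquad\text{where }\ r(x)=\eta^*xP,\quad c(y)=Py\xi .
\]

Claim: there is a contraction $w\in M_4$ with
\begin{equation}\label{w4}
\beta(y,x)=\langle xwy\xi,\eta\rangle,\qquad x,y\in A .
\end{equation}
Indeed $I(A)$ is a direct summand of the finite dimensional TRO $W$ generated by $A$ in $M_4$ (see \cite[Section 2]{B} or \cite[Section 8.3]{BLM}). That is, there are projections $e,f\in M_4$ with $ex=xf$ for $x\in W$, such that $eW$ with the embedding $x\mapsto ex$ is an injective envelope of $A$. From $ej=jf\ne0$ we get $e\eta=\eta$. By Theorem \ref{KP} there is a contraction $z\in eW$ with $eyx=(ex)z^*(ey)$ for $x,y\in A$. So we may take $w=z^*e$.

Suppose that $c(y)=0$. Then $y\xi\in H_1=J\xi$. Subtracting from $y$ an element of $J$, which does not affect $\beta$, we may assume that $y\xi=0$. Then $\beta(x,y)=\beta(y,x)=0$ for all $x$, by \eqref{w4}. Thus $\ker c$ lies in the radical $A_0$ of the nonzero alternating form $\beta(x,y)-\beta(y,x)$. The same is true of $\ker r$, since $H_3=J^*\eta$. But $A_0$ has codimension at least two, and contains $A^2$. It follows that $\dim H_2=2$, that $r$ and $c$ have rank two, and that $\ker r=\ker c=A_0$. In particular $PxPc(y)=c(xy)=0$ for all $x,y$, so that $PAP=(0)$. In an orthonormal basis $\eta,e_2,e_3,\xi$ we therefore have
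\[
A=\left\{\begin{bmatrix}0&u^\tran&\gamma\\0&0&Bu\\0&0&0\end{bmatrix}:u\in\bC^2,\ \gamma\in\bC\right\}
\]
for an invertible matrix $B\in M_2$ with $B\ne B^\tran$.

Let $w_0$ be the compression of $w$ to $H_2$. Equation \eqref{w4}, for elements with $\gamma=0$, says that $B^\tran=w_0B$. So $w_0$ is a contraction of determinant one, hence unitary, and $w_0\ne I$. Choose $e_2,e_3$ so that $w_0={\rm diag}(\bar\omega,\omega)$, where $\omega\ne1$. Then $B^\tran=w_0B$ forces $B_{11}=B_{22}=0$ and $B_{12}=\omega B_{21}$. After multiplying $\xi$ by a unimodular scalar we have $B_{21}=\rho>0$, and $A=A_{\rho,\omega}$.

The spaces $H_i$ are determined by $A$. So $B$ is determined up to replacing it by $gBg^\tran$ with $g$ unitary. Hence $\rho=\|B\|$ and the spectrum $\{\omega,\bar\omega\}$ of $B^\tran B^{-1}$ are unitary invariants. Interchanging $e_2$ and $e_3$, and rescaling $\xi$, replaces $\omega$ by $\bar\omega$.
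\end{proof}

{\bf Remark.} The algebra $A_{1,-2}$ is not reversible, since for it $B^\tran B^{-1}$ has the eigenvalue $-2$. However by \eqref{diag} its Jordan product is $x\circ y=x\,{\rm diag}(0,\frac14,-\frac12,0)\,y$. This is an operator algebra product, by Lemma \ref{rep}\,(1) applied to $(A_{1,-2},\circ)$. Thus Corollary \ref{jc} covers algebras which are not reversible.

\bigskip

{\em Closing remark.} The best constant has been found above for contractive isomorphisms, for the distortion in Theorem \ref{cbthm}, and for multiples of isometries when $A^3=(0)$. We have not determined the infimum of the numbers which can replace $3$ in Theorem \ref{main}\,(iv) for all 3-commutative operator algebras. By Proposition \ref{not2} it lies between $\sqrt{2+\sqrt5}\approx2.058$ and $3$.

\begin{thebibliography}{9}

\bibitem{BComm} D. P. Blecher, {\em Commutativity in operator algebras,} Proc. Amer. Math. Soc. {\bf 109} (1990), 709--715.

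\bibitem{B} D. P. Blecher, {\em Commutativity of operator algebras,} arXiv:2509.17673, version of November 2025, to appear in Expositiones Mathematicae.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, {\em Operator algebras and their modules---an operator space approach,} Oxford Univ. Press, Oxford, 2004.

\bibitem{BRS} D. P. Blecher, Z.-J. Ruan, and A. M. Sinclair, {\em A characterization of operator algebras,} J. Funct. Anal. {\bf 89} (1990), 188--201.

\bibitem{BW} D. P. Blecher and Z. Wang, {\em Involutive operator algebras,} Positivity {\bf 24} (2020), 13--53.

\bibitem{CS} E. Christensen and A. M. Sinclair, {\em Representations of completely bounded multilinear operators,} J. Funct. Anal. {\bf 72} (1987), 151--181.

\bibitem{HS} R. A. Horn and V. V. Sergeichuk, {\em Canonical forms for unitary congruence and *congruence,} arXiv:0710.1530.

\bibitem{KP} M. Kaneda and V. I. Paulsen, {\em Quasi-multipliers of operator spaces,} J. Funct. Anal. {\bf 217} (2004), 347--365.

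\bibitem{PS} V. I. Paulsen and R. R. Smith, {\em Multilinear maps and tensor norms on operator systems,} J. Funct. Anal. {\bf 73} (1987), 258--276.

\end{thebibliography}

\end{document}
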